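\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[No eigenvalues for the self-dual extended Harper's model]
{An elementary proof of absence of point spectrum\\
for the self-dual extended Harper's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, sharpening a result of Avila, Jitomirskaya and Marx, proved that the
extended Harper's model in the self-dual region III has no eigenvalues when
$\alpha$ is irrational and $2\theta\notin\Z+\alpha\Z$. We give a
self-contained proof of about one page, based on a conserved quadratic form
for a three-term recurrence. It treats all couplings and frequencies at once
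and uses only absolutely convergent sums. A separate short argument removes
the condition on $\theta$ when $\lambda_1\ne\lambda_3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be irrational, $\theta\in\R$ and
$\lambda=(\lambda_1,\lambda_2,\lambda_3)\in\R^3$. Write $e(x)=e^{2\pi ix}$
and $\theta_t=\theta+t\alpha$ for $t\in\R$. The extended Harper's model is the
operator $H=H_{\lambda,\alpha,\theta}$ on $\ell^2(\Z)$ given by
\begin{gather*}
(Hu)_j=c(\theta_j)u_{j+1}+\overline{c(\theta_{j-1})}\,u_{j-1}
       +2\cos(2\pi\theta_j)u_j,\\
c(x)=\lambda_1e(-x-\tfrac\alpha2)+\lambda_2+\lambda_3e(x+\tfrac\alpha2).
\end{gather*}
Region III is defined by $\lambda_2>0$ and
$\lambda_1+\lambda_3\ge\max\{1,\lambda_2\}$.

\begin{theorem}\label{main}
If $\lambda_1+\lambda_3\ge1$, in particular if $\lambda$ lies in region
{\rm III}, and if $2\theta\notin\Z+\alpha\Z$, then $H$ has no eigenvalues.
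\end{theorem}

\subsection*{Previous results}
Avila \cite{A} excluded eigenvalues for the critical almost Mathieu operator,
$\lambda=(0,1,0)$, when $2\theta\notin\Z+\alpha\Z$. Jitomirskaya \cite{J}
later did so for all $\theta$. In region III, Avila, Jitomirskaya and Marx
\cite{AJM} proved Theorem~\ref{main} for $\lambda_1\ne\lambda_3$, and
excluded eigenvalues for almost every $\theta$ when $\lambda_1=\lambda_3$.
Their proof rests on solving a problem of Erd\H{o}s and Szekeres on
trigonometric products. Theorem~\ref{main} for all of region III is the main
theorem of Han \cite{H}, whose proof is the simplest earlier one I know.

Han applies Aubry duality to an eigenvector and obtains an $L^2$ matrix
function that intertwines the dual transfer matrix with a rotation. He quotes
from \cite{AJM} that its determinant is almost everywhere nonzero, with an
explicit modulus. If the dual hopping function has a zero, this contradicts
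integrability. Otherwise he factors the hopping function and constructs an
analytic branch of its argument. He then controls Birkhoff sums along a
subsequence of continued fraction denominators, in two cases according to the
arithmetic of $\alpha$, and finishes with an $L^1$ estimate.

\subsection*{What is new}
The proof in Section~\ref{proof} replaces all of these steps, including the
quoted one. It uses no duality, transfer matrices, ergodic theory, analytic
functions or continued fractions, and it has no cases in $\lambda$ or
$\alpha$. We attach to an eigenvector an explicit array $D(k,n)$ satisfying a
difference equation on $\Z^2$. The key observation is that its row
$w_k=D(k,1)$ conserves the quantity
\[
(\lambda_1+\lambda_3-1)\bigl(|w_k|^2+|w_{k+1}|^2\bigr)+|w_k+w_{k+1}|^2 .
\]
This forces that row, then all rows, and then the eigenvector to vanish.

Two ingredients have precedents. The $w_k$ are the Fourier coefficients of a
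translate of the determinant used in \cite{AJM,H}, and the idea of studying
that determinant goes back to \cite{A}. Difference equations on $\Z^2$ of a
similar kind appear in Riedel's work on the almost Mathieu operator \cite{R}.
No result from these papers is used in the proof.

Section~\ref{extra} is a complement and is not needed for
Theorem~\ref{main}. It shows that the condition on $\theta$ can be dropped
when $\lambda_1\neq\lambda_3$, which to my knowledge is new in this generality.

\section{Proof of Theorem \ref{main}}\label{proof}

Put $s=\lambda_1+\lambda_3\ge1$ and $q=e^{\pi i\alpha}$. Suppose that $Hu=Eu$
with $u\in\ell^2(\Z)$. Written out, this says
\begin{equation}\label{ev}
Eu_j=\sum_{a,b\in\{-1,0,1\}}h_{a,b}\,e(b\theta_{j+a/2})\,u_{j+a},
\end{equation}
where $h_{-a,-b}=h_{a,b}$ and
\[
h_{1,-1}=\lambda_1,\quad h_{1,0}=\lambda_2,\quad h_{1,1}=\lambda_3,\quad
h_{0,1}=1,\quad h_{0,0}=0 .
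\]

\subsection*{Step 1: an equation on $\Z^2$}
For $k,n\in\Z$ define, with no complex conjugation,
\[
S(k,n)=\sum_{m\in\Z}u_mu_{m+k}\,e(n\theta_{m+k/2}),\qquad
D(k,n)=S(k,n)-S(-k,-n).
\]
Shifting $m$ by $k$ shows that $S(-k,n)=S(k,n)$. So $D$ is even in $k$ and odd
in $n$. In each term of $S(k,n)$, one of $|m|$ and $|m+k|$ is at least
$|k|/2$. Hence, by Cauchy--Schwarz, $D(k,n)\to0$ as $|k|\to\infty$.

Take $j=m+k$ in \eqref{ev}, multiply by $u_me(n\theta_{m+k/2})$ and sum over
$m$. Since
\[
n\theta_{m+k/2}+b\theta_{m+k+a/2}=(n+b)\theta_{m+(k+a)/2}+(bk-an)\alpha/2,
\]
we find that $F=S$ solves
\begin{equation}\label{2d}
E\,F(k,n)=\sum_{a,b}h_{a,b}\,q^{bk-an}\,F(k+a,n+b).
\end{equation}
Because $h_{-a,-b}=h_{a,b}$, the function $S(-k,-n)$ also solves \eqref{2d}.
Therefore so does $D$.

\subsection*{Step 2: the row $n=1$ vanishes}
Let $w_k=D(k,1)$. Since $D(k,0)=0$ and $D(k,-1)=-w_k$, equation \eqref{2d} at
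$n=0$ reads
\[
q^{k}(\lambda_3w_{k+1}+w_k+\lambda_1w_{k-1})
=q^{-k}(\lambda_1w_{k+1}+w_k+\lambda_3w_{k-1}).
\]
In terms of $A_k=s(w_{k+1}+w_{k-1})+2w_k$ and $B_k=w_{k+1}-w_{k-1}$, this is
\[
\sin(\pi k\alpha)\,A_k=i(\lambda_3-\lambda_1)\cos(\pi k\alpha)\,B_k .
\]
For $k\ne0$ the sine is nonzero, so $\re(A_k\overline{B_k})=0$. This also
holds for $k=0$, because $B_0=0$. Expanding the product gives
$\re(A_k\overline{B_k})=Q_k-Q_{k-1}$, where
\begin{align*}
Q_k&=s\bigl(|w_k|^2+|w_{k+1}|^2\bigr)+2\re(w_k\overline{w_{k+1}})\\
   &=(s-1)\bigl(|w_k|^2+|w_{k+1}|^2\bigr)+|w_k+w_{k+1}|^2 .
\end{align*}
Thus $Q_k$ is constant, and the constant is $0$ because $w_k\to0$. Since
$s\ge1$, it follows that $w_{k+1}=-w_k$ for all $k$. Using $w_k\to0$ again, we
get $w=0$.

\subsection*{Step 3: all rows vanish}
Suppose that $n\ge1$ and $D(\cdot,n-1)=D(\cdot,n)=0$. By \eqref{2d}, the next
row $y_k=D(k,n+1)$ satisfies
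\[
\lambda_3q^{-n}y_{k+1}+y_k+\lambda_1q^{n}y_{k-1}=0 .
\]
Subtract the same equation at $-k$. As $y$ is even, this gives
\[
(\lambda_3q^{-n}-\lambda_1q^n)(y_{k+1}-y_{k-1})=0 .
\]
The first factor has imaginary part $-s\sin(\pi n\alpha)\ne0$. So $y$ is
$2$-periodic and tends to $0$, whence $y=0$. By induction and oddness in $n$,
we have $D\equiv0$.

\subsection*{Step 4: $u$ vanishes}
The identity $D(0,n)=0$ says that
\[
\sum_m u_m^2\,e(n\theta_m)=\sum_m u_m^2\,e(-n\theta_m)\qquad(n\in\Z).
\]
Fix $j\in\Z$, multiply by $e(-n\theta_j)$, average over $1\le n\le N$, and let
$N\to\infty$. The average of $e(nx)$ tends to $1$ if $x\in\Z$ and to $0$
otherwise. Since $\sum|u_m|^2<\infty$, we may take the limit term by term. The
left side tends to $u_j^2$, because $\alpha$ is irrational. The right side
tends to $0$, because $\theta_m+\theta_j=2\theta+(m+j)\alpha$ is never an
integer. Hence $u=0$. \qed

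\section{Complement: the remaining phases}\label{extra}

As observed in \cite{AJM}, the condition on $\theta$ cannot be dropped in
general. For example, take $\frac12<\alpha<1$, $\theta=0$,
$\lambda_1=\lambda_3\ge\frac12$ and $\lambda_2=-2\lambda_1\cos\pi\alpha$. Then
$\lambda$ is in region III and $c(0)=c(-\alpha)=0$, so $H\delta_0=2\delta_0$.
We show that such examples require $\lambda_1=\lambda_3$.

\begin{theorem}\label{all}
If $\lambda_1+\lambda_3\ge1$ and $\lambda_1\ne\lambda_3$, then $H$ has no
eigenvalues for any $\theta$.
\end{theorem}

Here we do use Aubry duality and, as in \cite{AJM,H}, continuity of
translations. The last part of the proof is a version of the classical fact
that a nonconstant finite Blaschke product is not a coboundary over an
irrational rotation; compare \cite{He}.

\begin{proof}
Suppose that $Hu=Eu$ with $0\ne u\in\ell^2(\Z)$. Then $E$ is real, and by
Theorem~\ref{main} there is $r\in\Z$ with $2\theta+r\alpha\in\Z$.

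\smallskip\noindent\emph{Symmetry of $u$.}
Steps 1--3 hold for every $\theta$, so $S(k,n)=S(k,-n)$. Multiply this by
$e(-n\theta_{j+k/2})$ and average as in Step 4. We get
$u_ju_{j+k}=u_{r-j}u_{r-j-k}$ for all $j,k$. Fixing $j$ with $u_j\ne0$, we see
that $u_{r-m}=\pm u_m$, with a sign independent of $m$. Thus
$f(x)=\sum_m u_me(mx)\in L^2(\T)$, where $\T=\R/\Z$, satisfies
\begin{equation}\label{par}
f(-x)=\pm e(-rx)f(x).
\end{equation}
Identities between functions on $\T$ are understood almost everywhere.

\smallskip\noindent\emph{Reality.}
The Fourier transform of \eqref{ev} is
\begin{equation}\label{dual}
\gamma(x)f(x+\alpha)+\overline{\gamma(x-\alpha)}f(x-\alpha)=V(x)f(x),
\end{equation}
where $V(x)=E-2\lambda_2\cos2\pi x$ and
$\gamma(x)=e(\theta)\bigl(\lambda_3e(-x-\frac\alpha2)+1
+\lambda_1e(x+\frac\alpha2)\bigr)$. For $n\ge0$ put
\[
P_n(x)=\prod_{j=0}^{n-1}\gamma(x+j\alpha),\qquad
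g_n(x)=P_n(x)f(x+n\alpha)\overline{f(x)} .
\]
Multiplying \eqref{dual} by $\overline{f(x)}$ shows that
$g_1(x)+\overline{g_1(x-\alpha)}$ is real. So $\im g_1\in L^1(\T)$ is
invariant under translation by $\alpha$, and is therefore constant. On the
other hand, \eqref{par} and $e(2\theta+r\alpha)=1$ give
$g_1(-x-\alpha)=\overline{g_1(x)}$. So the constant is $0$, and both
$g_0=|f|^2$ and $g_1$ are real. By \eqref{dual} at $x+n\alpha$,
\[
g_{n+1}(x)=V(x+n\alpha)g_n(x)-|\gamma(x+(n-1)\alpha)|^2g_{n-1}(x)
\qquad(n\ge1).
\]
Hence every $g_n$ is real. In terms of the unimodular function
$\Phi_n=P_n/\overline{P_n}$, this says that
$\Phi_n(x)f(x+n\alpha)\overline{f(x)}=\overline{f(x+n\alpha)}f(x)$.
Consequently
\begin{equation}\label{rig}
\Bigl|\int_\T(\Phi_n-1)|f|^2\Bigr|\le2\|f\|_2\,\|f(\cdot+n\alpha)-f\|_2 .
\end{equation}

\smallskip\noindent\emph{Weak convergence of $\Phi_n$.}
We have $\Phi_n(x)=F_n(e(x))$, where
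\[
F_n(z)=e(2n\theta)\prod_{j=0}^{n-1}R(q^{2j+1}z),\qquad
R(z)=\frac{\lambda_3+z+\lambda_1z^2}{\lambda_1+z+\lambda_3z^2}.
\]
Direct expansion gives
\begin{multline*}
|\lambda_1+z+\lambda_3z^2|^2-|\lambda_3+z+\lambda_1z^2|^2\\
=(\lambda_1-\lambda_3)(1-|z|^2)\bigl((s-1)(1+|z|^2)+|1+z|^2\bigr).
\end{multline*}
Suppose that $\lambda_1>\lambda_3$. Then $|R|<1$ in the open unit disc. In
particular the rational function $R$ has no pole in the closed disc, and
$\rho=\max_{|z|=1/2}|R(z)|<1$. So the $l$th Fourier coefficient of $\Phi_n$
vanishes for $l<0$, and by Cauchy's estimate has modulus at most $2^l\rho^n$
for $l\ge0$. Since $|\Phi_n|=1$ and trigonometric polynomials are dense in
$L^1(\T)$, it follows that $\int_\T\Phi_n|f|^2\to0$. If $\lambda_1<\lambda_3$,
the same argument applied to $1/R$ and $\overline{\Phi_n}$ gives the same
conclusion.

Now let $n\to\infty$ in \eqref{rig} along a sequence with $n\alpha\to0$ in
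$\T$. The left side tends to $\|f\|_2^2>0$ and the right side to $0$, a
contradiction.
\end{proof}

The full self-dual regime consists of region III and the set
$\mathrm L_{\mathrm{II}}=\{\lambda_2=1,\ 0\le\lambda_1+\lambda_3\le1\}$.
Since our theorems put no condition on $\lambda_2$, they reach
$\mathrm L_{\mathrm{II}}$ through a change of gauge due to Becker,
Jitomirskaya and Krasovsky \cite{BJK}.

\begin{corollary}
If $\lambda\in\mathrm{III}\cup\mathrm L_{\mathrm{II}}$ and $H$ has an
eigenvalue, then $\lambda_1=\lambda_3\ge\frac12$ and $2\theta\in\Z+\alpha\Z$.
\end{corollary}

\begin{proof}
In region III this follows from Theorems \ref{main} and \ref{all}. For
$\lambda\in\mathrm L_{\mathrm{II}}$ we have $4\lambda_1\lambda_3\le s^2\le1$,
so $\mu_\pm=\frac12(1\pm\sqrt{1-4\lambda_1\lambda_3})$ are real. Since
$\mu_++\mu_-=1$ and $\mu_+\mu_-=\lambda_1\lambda_3$, for $|z|=1$ we have
\[
|\lambda_1\bar z+1+\lambda_3z|^2
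=1+\lambda_1^2+\lambda_3^2+2s\re z+2\lambda_1\lambda_3\re(z^2)
=|\mu_+\bar z+s+\mu_-z|^2 .
\]
Jacobi matrices with the same diagonal and the same off-diagonal moduli are
conjugate by a diagonal unitary. So we may apply Theorems \ref{main} and
\ref{all} to the coupling $(\mu_+,s,\mu_-)$. They give $2\theta\in\Z+\alpha\Z$
and $\mu_+=\mu_-$. The latter means $4\lambda_1\lambda_3=1$, which together
with $0\le s\le1$ forces $\lambda_1=\lambda_3=\frac12$.
\end{proof}

For $\lambda=(0,1,0)$ this recovers Jitomirskaya's theorem \cite{J} that the
critical almost Mathieu operator has no eigenvalues for any phase.

\end{document}
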